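\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\M}{M}
\newcommand{\cwedge}{\curlywedge}

\begin{document}
\title[Power maps and Bogomolov multipliers]{Power maps and the exponent of Bogomolov multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E08, 20F12, 20F45}
\keywords{Bogomolov multiplier, exponent, power map, Engel group}

\begin{abstract}
\noindent
Moravec proved that $\exp(G\cwedge G)$, and hence the exponent of the Bogomolov multiplier, divides $\exp G$ whenever $G$ is metabelian, of exponent $4$, $4$-Engel, or nilpotent of class at most $5$. We give a short proof that can be checked by hand. Its main new step is a reduction to an identity in two variables for a power map.
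\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

\noindent
Fix a free presentation $G=F/R$ of a group, and write $\K(F)$ for the set of all commutators of $F$. The \emph{curly exterior square} and the \emph{Bogomolov multiplier} of $G$ are
$$G\cwedge G=F'/\langle \K(F)\cap R\rangle,\qquad \B_0(G)=(F'\cap R)/\langle \K(F)\cap R\rangle .$$
Thus $\B_0(G)$ is a subgroup of $G\cwedge G$ and a quotient of the Schur multiplier $\M(G)$. For finite $G$ it is dual to the unramified Brauer group that obstructs Noether's problem \cite{Bog88,Mor12}.

The exponent of $\M(G)$ need not divide that of $G$, even for groups of odd order \cite{Vau21}. Moravec conjectured that $\exp\B_0(G)$ does divide $\exp G$ for all finite $G$, and proved the following.

\begin{theorem}[Moravec \cite{Mor19}]
\label{t:main}
Suppose that $G$ has finite exponent and is metabelian, or of exponent $4$, or $4$-Engel, or nilpotent of class at most $5$. Then $\exp(G\cwedge G)$ divides $\exp G$.
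\end{theorem}

The proof in \cite{Mor19} uses a table of collection coefficients up to weight $6$, presentations of the Burnside group $B(3,4)$ and of the free $4$-Engel groups of ranks $2$ and $3$, the regularity of $4$-Engel $5$-groups, and earlier work on Schur multipliers. For odd $p$, the case of $p$-groups of class at most $5$ has since been strengthened by Antony, Komma and Thomas \cite{AKT}, and Xing and Zheng \cite{XZ} have proved the conjecture for class at most $2p-1$. We know of no second proof of the whole theorem.

The proof given here needs none of these tools. Apart from textbook commutator calculus, it uses one result, and only in the $4$-Engel case.

\begin{theorem}[Traustason \cite{Tra05}, Nickel \cite{Nic99}]
\label{t:input}
Every two-generator $4$-Engel group is nilpotent, of class at most $6$.
\end{theorem}

Nilpotency is due to Traustason. Nickel found the class by computer; Remark \ref{r:class} shows how to obtain the bound by hand.

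Put $n=\exp G$. As in \cite{Mor19}, we view $G\cwedge G$ as the derived subgroup of a central extension $H$ of $G$ whose kernel contains no non-trivial commutator. The new point is that $\exp H'$ divides $n$ as soon as $H$ satisfies
$$(x^2z)^n=x^{2n}z^n .$$
This identity has only two variables, so no three-generator group has to be examined. In exponent $4$ it follows in a few lines from the classical fact that the $(2,4,4)$ triangle group is abelian-by-cyclic. In the $4$-Engel case it follows from a few linear relations in weights $5$ and $6$. The other two cases reduce to two generators directly. Our treatment of these streamlines Moravec's: the metabelian argument is essentially his, and so are the substitution $x\mapsto yx$ in Lemma \ref{l:two} and the idea of commuting with $y^{n/4}[x,y]$ in Theorem \ref{t:class5}.

\section{Preliminaries}
\label{s:prelim}

\noindent
Commutators are left-normed, with $[a,b]=a^{-1}a^b$ and $a^b=b^{-1}ab$.

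\subsection{CP extensions and the power map}

Throughout, $H$ is a group and $Z$ is a central subgroup such that
\begin{equation}
\label{eq:cp}
Z\cap\K(H)=1,\qquad G=H/Z\ \hbox{ has exponent dividing } n .
\end{equation}
The first condition says that the extension is \emph{commutativity preserving}, or CP; see \cite{JM18}. It implies that abelian subgroups of $G$ have abelian preimages. It also implies that $H$ is metabelian, $4$-Engel or of class at most $5$ whenever $G$ is, because each of these laws asserts that a commutator is trivial.

The map $f\colon H\to Z$, $f(x)=x^n$, is constant on conjugacy classes. Our aim is to show that it is trivial on $H'$. The first lemma is Bogomolov's observation \cite[Lemma 4.9]{Bog88} on abelian-by-cyclic groups.

\begin{lemma}
\label{l:cyclic}
Let $B=A\langle g\rangle$ be a group, with $A$ abelian and normal in $B$. Then $B'=\{[a,g]: a\in A\}$. If moreover $B\le H$, then $f$ is a homomorphism on $B$.
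\end{lemma}

\begin{proof}
The map $a\mapsto[a,g]$ is an endomorphism of $A$. Its image is normal in $B$ with abelian quotient, so it equals $B'$. If $B\le H$ and $b,c\in B$, then $f(bc)^{-1}f(b)f(c)\in B'\cap Z=1$.
\end{proof}

\begin{lemma}
\label{l:squares}
If $f(x^2z)=f(x^2)f(z)$ for all $x,z\in H$, then $\exp H'$ divides $n$.
\end{lemma}

\begin{proof}
By induction, $f(cz)=f(c)f(z)$ whenever $c$ is a product of squares. Every $c\in H'$ is such a product, since groups of exponent $2$ are abelian. Hence $f$ is a homomorphism on $H'$. It is trivial on commutators, because $[x,y]x$ is conjugate to $x^y$, and so $f(x)=f([x,y]x)=f([x,y])f(x)$.
\end{proof}

Putting $y=xz$ shows that the hypothesis of Lemma \ref{l:squares} is equivalent to
\begin{equation}
\label{eq:jensen}
f(xy)f(xy^{-1})=f(x)^2\qquad\hbox{for all } x,y\in H .
\end{equation}
This is Jensen's functional equation, studied on groups by Ng \cite{Ng90}.

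\subsection{Commutators in two generators}

For a group $E=\langle x,y\rangle$ we put $\gamma_i=\gamma_i(E)$ and $u=[x,y]$. If $c\in E'$ and $W$ is a monomial in non-commuting letters $X,Y$, then $cW$ denotes the corresponding commutator; for example, $cXY^2=[c,x,y,y]$. We write abelian sections of $\gamma_3$ additively and extend this notation linearly in $W$.

Commutators are multilinear modulo terms of higher weight, and $\gamma_{k+2}/\gamma_{k+3}$ is generated by the $uW$ with $W$ of length $k$. The Jacobi identity gives
\begin{equation}
\label{eq:jacobi}
[c,u]\equiv c(XY-YX) \pmod{\gamma_{k+3}}\qquad\hbox{for } c\in\gamma_k,\ k\ge 2 .
\end{equation}
In particular $uXY\equiv uYX \pmod{\gamma_5}$, which we use without comment. Note also that $E''=[\gamma_3,\gamma_2]\le\gamma_5$.

\subsection{Powers in class 5}

In this subsection $E=\langle x,y\rangle$ is any group of class at most $5$ in which all $n$th powers are central. Then $\gamma_3$ is abelian and $w=[uX,u]$ is central. From $x^n=(x^y)^n=(xu)^n$ we get $u^{x^{n-1}}\cdots u^xu=1$. Here $u^{x^i}=ub_i$, where
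$$b_i=i\,uX+\tbinom i2uX^2+\tbinom i3uX^3 .$$
Moving $b_i$ past the $i$ copies of $u$ to its right produces $i^2w$. Summing over $i$ gives
\begin{equation}
\label{eq:power}
u^{-n}=\tbinom n2(uX+w)+\tbinom n3(uX^2+2w)+\tbinom n4uX^3 .
\end{equation}
Expanding the trivial commutators $[uX,u^n]$ and $[u^n,x]$ also gives
\begin{equation}
\label{eq:order}
nw=0,\qquad n\,uX+\tbinom n2w=0 .
\end{equation}

\begin{lemma}
\label{l:two}
If $n=4q$ is a power of $2$, then $2q\gamma_4=0$ and
$$u^n=2q\,uX+q\,uX^3=2q\,uY+q\,uY^3=q\,u(X^2Y+Y^2X).$$
\end{lemma}

\begin{proof}
We have $\binom n2\equiv 2q$ and $\binom n3\equiv 0$ modulo $n$, while $\binom n4$ is an odd multiple of $q$. Since $n$th powers and elements of $\gamma_5$ are central, \eqref{eq:power} shows that $2q\,uX$ is central. By symmetry so is $2q\,uY$. Hence $2q\gamma_3$ is central, that is, $2q\gamma_4=0$. Now \eqref{eq:order} gives $n\,uX=0$, and \eqref{eq:power} becomes $u^{-n}=2q\,uX+q\,uX^3$. This element has order at most $2$, so
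$$u^n=2q[u,g]+q[u,g,g,g]$$
holds for $g=x$. It holds for $g=y$ and $g=yx$ as well: use the generating pairs $(y,x)$ and $(yx,y)$, whose commutators are $u^{-1}$ and $u$. Subtracting the first two of these equations from the third leaves
\begin{align*}
u^{-n}&=q\,u\bigl((X+Y)^3-X^3-Y^3\bigr)\\
&=q\,u(X^2Y+2XYX+2XY^2+Y^2X)=q\,u(X^2Y+Y^2X).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{t:main}}
\label{s:proof}

\noindent
Given $G=F/R$ of exponent $n$, put $S=\langle\K(F)\cap R\rangle$, $H=F/S$ and $Z=R/S$. Then $Z$ is central, \eqref{eq:cp} holds, and $H'=G\cwedge G$. It therefore suffices to prove the four theorems below, each of which concerns an arbitrary pair $(H,Z)$ satisfying \eqref{eq:cp}.

\subsection{Metabelian groups}

\begin{theorem}
\label{t:meta}
If $G$ is metabelian, then $\exp H'$ divides $n$.
\end{theorem}

\begin{proof}
The group $H'$ is abelian, so Lemma \ref{l:cyclic} applies to $H'\langle x\rangle$ for each $x\in H$. It gives $f([x,y])=f(x)^{-1}f(x^y)=1$ for all $y\in H$.
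\end{proof}

\subsection{Exponent 4}

\begin{theorem}
\label{t:exp4}
If $n=4$, then $\exp H'$ divides $4$.
\end{theorem}

\begin{proof}
Let $x,z\in G$ and $a=z^2x^2$. Then $a^{z^2}=x^2z^2=a^{-1}$, and hence
$$1=(za)^4=a^{z^3}a^{z^2}a^za=[a^z,a].$$
So $\langle a,a^z\rangle$ is an abelian normal subgroup of $\langle a,z\rangle=\langle x^2,z\rangle$, with cyclic quotient. Its preimage in $H$ is again abelian. By Lemma \ref{l:cyclic}, $f$ is a homomorphism on the preimage of $\langle x^2,z\rangle$, and Lemma \ref{l:squares} applies.
\end{proof}

In the two remaining cases all two-generator subgroups of $G$ are nilpotent. Thus $G$ is the direct product of a $2$-group and a group of odd exponent. Their preimages $H_1$ and $H_2$ commute elementwise by \eqref{eq:cp}, so $H'=H_1'H_2'$ and we may treat them separately. If the $2$-part of $n$ is at most $2$, then $H_1$ is abelian. If it is $4$, then Theorem \ref{t:exp4} applies to $H_1$. From now on we may therefore assume that
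\begin{equation}
\label{eq:n}
n\hbox{ is odd},\qquad\hbox{or}\qquad n=4q\hbox{ is a power of $2$ with $q$ even.}
\end{equation}

\subsection{4-Engel groups}

\begin{theorem}
\label{t:engel}
If $G$ is $4$-Engel, then $\exp H'$ divides $n$.
\end{theorem}

We first show that many elements of weight at least $5$ are single commutators. This has nothing to do with the exponent. Put
$$\alpha=uX^2Y,\qquad \sigma=uXYX,\qquad \tau=uXY^2,\qquad \beta=uY^2X .$$

\begin{lemma}
\label{l:engel}
Let $E=\langle x,y\rangle$ be a $4$-Engel group of class at most $6$.
\begin{enumerate}[(a)]
\item The elements $\alpha,\beta,\sigma,\tau$ generate $\gamma_5/\gamma_6$, and $2(\alpha+2\sigma)\equiv2(\beta+2\tau)\equiv0\pmod{\gamma_6}$.
\item $\gamma_6=\gamma_5Y$.
\item If $\gamma_5/\gamma_6$ has odd exponent, then $\gamma_5=\gamma_4Y$.
\item Every element of $2\gamma_5+\gamma_6$ is a commutator.
\end{enumerate}
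\end{lemma}

\begin{proof}
Let $g$ belong to a generating pair of $E$. As $\gamma_7=1$, the map $b\mapsto[b,g]$ is a homomorphism from $\gamma_3$ to the abelian group $\gamma_4$. Since $[cd,g]\equiv[c,g][d,g]\pmod{\gamma_5}$ for $c,d\in E'$, the map $c\mapsto[c,g,g,g]$ is a homomorphism on $E'$. By the Engel law it kills the commutators $[h,g]$ with $h\in E$, and these generate $E'$. Hence
\begin{equation}
\label{eq:engel}
[c,g,g,g]=1\qquad\hbox{for all } c\in E' .
\end{equation}
In particular $cX^3=cY^3=0$.

(a) The first claim is now clear. Taking $c=u$ and $g=x^{\pm1}y$ in \eqref{eq:engel} gives $(\alpha+2\sigma)\pm(\beta+2\tau)\equiv0\pmod{\gamma_6}$, and the second claim follows.

(b) By (a), it suffices to show that $\sigma X$, $\alpha X$, $\tau X$ and $\beta X$ lie in $\gamma_5Y$. First, $\sigma X=uYX^3=0$. The Jacobi identity gives $[uX,u]X=[uX^2,u]$, which by \eqref{eq:jacobi} reads $\alpha X-\sigma X=-\alpha X$. Thus $2\alpha X=0$.

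Next, for $i\ge0$ put
$$P_i=(1+X)^i(1+Y)-1=iX+Y+\tbinom i2X^2+iXY+\cdots .$$
Then $[u,x^iy]\equiv uP_i\pmod{\gamma_6}$, and $[b,x^iy]=bP_i$ for $b\in\gamma_3$. So \eqref{eq:engel} gives $uP_i^3=0$. The coefficient of a monomial $W$ in $P_i^3$ is a polynomial in $i$, of degree at most the number of letters $X$ in $W$. Taking the third finite difference in $i$ therefore removes every $W$ with fewer than three letters $X$. For all other $W$ we already know that $uW=0$, except for $W=X^2YX$. Its coefficient is $i\binom i2+i^3$, whose third difference is $9$. Hence $9\alpha X=0$, and so $\alpha X=0$.

Finally, \eqref{eq:engel} gives $uX(X+Y)^3=uY(X+Y)^3=0$. Modulo $\gamma_5Y$ these relations read $\tau X\equiv0$ and $\tau X+\beta X\equiv0$.

(c) Here (a) gives $\alpha\equiv-2\sigma$ and $\beta\equiv-2\tau$. So $\gamma_5/\gamma_6$ is generated by $\alpha$ and $\tau$, which lie in $\gamma_4Y$. Now use (b).

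(d) By (a), an element $h$ of $2\gamma_5+\gamma_6$ is congruent modulo $\gamma_6$ to $k(i\sigma+j\tau)$ for some integer $k$ and coprime $i,j$. Euclid's algorithm provides a member $g$ of a generating pair with $g\equiv x^iy^j\pmod{E'}$. Then $h\equiv[k\,uXY,g]\pmod{\gamma_6}$. By (b), applied to that pair, $h=[k\,uXY+e,g]$ for some $e\in\gamma_5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:engel}]
We verify the hypothesis of Lemma \ref{l:squares}. Let $x,y\in H$. By Theorem \ref{t:input}, Lemma \ref{l:engel} applies to $E=\langle x,y\rangle$.

Suppose that $n$ is odd, and let $B=E'\langle y\rangle$. The element
$$\varepsilon=x^{-n}(xy)^n\cdot x^{-n}(xy^{-1})^n\in Z$$
is the product of the $y^{x^i}$, for $0\le i<n$, and of their inverses, in some order. Hence $\varepsilon\in B'$. Since $E'/\gamma_5$ is abelian, Lemma \ref{l:cyclic} gives $\varepsilon\in\gamma_5[c,y]$ for some $c\in E'$. As $x^n$ and $y^n$ are central, $n$ annihilates $\gamma_5/\gamma_6$. By Lemma \ref{l:engel}(c) there is $e\in\gamma_4$ with $\varepsilon=[e,y][c,y]=[ec,y]$. So $\varepsilon=1$, which is \eqref{eq:jensen}.

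Now let $n=4q$ as in \eqref{eq:n}, and put $N=2\gamma_5+\gamma_6$. Lemma \ref{l:engel}(d) gives $N\cap Z=1$, so it is enough to prove $x^{2n}y^n=(x^2y)^n$ in $E/N$. We pass to this quotient, where $\gamma_6=0$ and $2\gamma_5=0$. As $q$ is even, Lemma \ref{l:two} gives $u^n=1$ and $2q\,uX=2q\,uY=0$, whence $2q\gamma_3=0$. The Hall--Petrescu formula \cite[III.9.4]{Hup67} states that
$$x^{2n}y^n=(x^2y)^n\,c_2^{\binom n2}c_3^{\binom n3}c_4^{\binom n4}c_5^{\binom n5}\qquad\hbox{with } c_i\in\gamma_i(\langle x^2,y\rangle).$$
By multilinearity, each $c_i$ is a square in $\gamma_i/\gamma_{i+1}$. Thus $c_5=1$ and $c_4^q=1$. Also $c_2$ and $c_3$ lie in $\langle u^2\rangle\gamma_3$, which is abelian of exponent dividing $2q$. Since $q$ divides $\binom n4$, and $2q$ divides $\binom n2$ and $\binom n3$, all four factors are trivial.
\end{proof}

\subsection{Groups of nilpotency class \texorpdfstring{$\le5$}{at most 5}}

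\begin{theorem}
\label{t:class5}
If $G$ is nilpotent of class at most $5$, then $\exp H'$ divides $n$.
\end{theorem}

\begin{proof}
The group $H'$ has class at most $2$, so any two of its elements generate an abelian-by-cyclic group. By Lemma \ref{l:cyclic}, $f$ is a homomorphism on $H'$. It remains to prove $u^n=1$ for $u=[x,y]$ with $x,y\in H$. By \eqref{eq:cp}, it is enough to write $u^n$ or its inverse as a commutator in $E=\langle x,y\rangle$.

If $n$ is odd, then $n$ divides $\binom n2$, and \eqref{eq:order} gives $nw=n\,uX=0$. So \eqref{eq:power} becomes
$$u^{-n}=\tbinom n3(uX^2+2w)+\tbinom n4uX^3=\Bigl[\tbinom n3uX+\tbinom n4uX^2,\ xu^2\Bigr].$$

Let $n=4q$ as in \eqref{eq:n}, and put $v=uY$ and $g=y^qu$. Lemma \ref{l:two} and \eqref{eq:jacobi} give
$$u^n=q\,(uX^2+vX)Y-q[v,u].$$
As $\gamma_3$ is abelian, the commutators $[b,g]$ with $b\in\gamma_3$ form a subgroup $D$. It contains $[e,g]=q\,eY$ for every $e\in\gamma_4$. It also contains
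$$[qv,g]=q[v,u]+q^2\,vY+q\tbinom q2vY^2 .$$
Here the middle term vanishes, because $q$ is even and $2q\gamma_4=0$, and the last term lies in $q\gamma_4Y\le D$. Hence $q[v,u]\in D$, and so $u^n\in D$.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\begin{remark}
\label{r:class}
For a reader who prefers not to quote a computer calculation, we deduce the class bound in Theorem \ref{t:input} from nilpotency. Let $E=\langle x,y\rangle$ be $4$-Engel with $\gamma_8=1$. We must show that $\gamma_7=1$.

Apply the proof of Lemma \ref{l:engel}, and its mirror image, to $E/\gamma_7$. Modulo $\gamma_7$, it shows that $uW\equiv0$ if $W$ has length $4$ and contains one letter at least three times. The relations $uX(X+Y)^3\equiv uY(X+Y)^3\equiv u(X+Y)^3X\equiv0$ then read
$$\alpha Y+\sigma Y+\tau X\equiv\sigma Y+\tau X+\beta X\equiv2\tau X+\beta X\equiv0 .$$
So $\gamma_6/\gamma_7$ is generated by $\zeta=\tau X$, with $\sigma Y\equiv\zeta$ and $\alpha Y\equiv\beta X\equiv-2\zeta$. The element $w=[uX,u]$ is congruent to $\alpha-\sigma$ modulo $\gamma_6$, so $wX\in\gamma_7$. For $c,d\in E'$ we have $[cd,x]\equiv[c,x][d,x]$ modulo $\langle w\rangle\gamma_6$. Hence $c\mapsto cX^3$ is still a homomorphism on $E'$. The same applies to every generating pair, so \eqref{eq:engel} holds in $E$.

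Now $0=uY^2X^3=-2\zeta X$, and by symmetry $2\gamma_7=0$. Expanding $w^x=[u^{-1}u^x,u]^x=[(uX)(uX^2),u(uX)]$ gives $wX=[uX^2,u]$, since the other term is $[uX^2,uX]=uX^2(2XYX-YX^2-X^2Y)=0$. Taking $c=u$ and $g=ux$ in \eqref{eq:engel}, we obtain
$$0=[uX^2+w+wX,\,ux]=[uX^2,u]+wX+[w,u]=[w,u]=-wYX=3\zeta X .$$
Thus $\gamma_6X=0$. By symmetry $\gamma_6Y=0$, and so $\gamma_7=1$.
\end{remark}

\end{document}
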